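\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}{\mathscr{P}_{v}}
\newcommand{\pn}{\mathscr{P}_{n}}
\newcommand{\nv}{\mathscr{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Limit points of proportions of vanishing elements]{Limit points of the proportions of vanishing elements in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

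\begin{abstract}
The proportions of vanishing elements of finite groups are known to take only six values below $1067/1260$. We show that this sparseness breaks down soon afterwards: every neighborhood of $7/8$ contains uncountably many limit points of such proportions. In contrast, for groups of bounded rank every limit point is rational. The latter result rests on a structure theorem: a group of bounded rank, or a solvable group of bounded derived length, with a fixed positive proportion of non-vanishing elements has an abelian normal subgroup of bounded index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An element $g$ of a finite group $G$ is \emph{vanishing} if $\chi(g)=0$ for some irreducible complex character $\chi$ of $G$, and \emph{non-vanishing} otherwise. We write $\nv(G)$ for the set of non-vanishing elements, and we put $\pn(G)=|\nv(G)|/|G|$ and $\pv(G)=1-\pn(G)$. Our subject is the set
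\[\cS=\{\pv(G): G \text{ is a finite group}\}.\]

Morotti and Tong-Viet \cite{MTV} proved that $\cS$ has no point in $(0,1/2)$ or in $(1/2,2/3)$. Moret\'o and Tiep \cite{MT} then confirmed a conjecture from \cite{DPS} by showing that $G$ is solvable if $\pv(G)<\pv(\mathbf A_7)=1067/1260\approx 0.847$. Zeng, Yang and Dolfi \cite{ZYD} showed that the only points of $\cS$ below this bound are the numbers $(m-1)/m$ with $1\le m\le 6$, as had been predicted in \cite{MTV}; see also \cite{YZD}. Both \cite{MTV} and \cite{ZYD} contrast these gaps with the theorem of Miller \cite{Miller} that the proportions of zeros in character tables are dense in $[0,1]$.

These results suggest that $\cS$ might behave like the set of commuting probabilities of finite groups. Eberhard \cite{Eberhard} proved two conjectures of Joseph on that set: it is well-ordered by $>$, and its limit points are rational. The corresponding statements here would be that $\cS$ is well-ordered by $<$ and has only rational limit points. Our first theorem shows that both are false.

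\begin{thm}\label{th:values}
Let $0=e_0<e_1<\dots<e_s$ be integers, with $s\ge0$, such that the differences $e_j-e_{j-1}$ are non-decreasing. Then there is a finite metabelian group $G$, having an abelian normal subgroup of index $6$, such that
\[\pv(G)=\frac{23}{24}-\frac1{16}\sum_{j=0}^{s}4^{-e_j}.\]
\end{thm}

\begin{cor}\label{cor:cantor}
For every $\delta>0$, the interval $(7/8,\,7/8+\delta)$ contains $2^{\aleph_0}$ limit points of $\cS$. In particular, the closure of $\cS$ contains a Cantor set, and $\cS$ has transcendental limit points. Moreover, $\cS$ is not well-ordered.
\end{cor}

For instance, the numbers $7/8+1/(3\cdot4^n)$ with $n\ge2$ lie in $\cS$ and decrease to $7/8$, and the Liouville number $43/48-\frac1{16}\sum_{j\ge1}4^{-j!}$ is a limit point of $\cS$.

The \emph{rank} of a finite group is the least $r$ such that every subgroup can be generated by $r$ elements. Our next theorem shows that irrational limit points cannot arise from groups of bounded rank. Let $\mathcal C_r$ be the class of finite $r$-generator groups $G$ that have a solvable normal subgroup $N$ of derived length at most $r$ with $G/N$ of rank at most $r$. This class contains all groups of rank at most $r$ and all $r$-generator solvable groups of derived length at most $r$.

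\begin{thm}\label{th:rational}
For every $r\ge1$, the closure of $\{\pv(G):G\in\mathcal C_r\}$ consists of rational numbers. In particular, this set is nowhere dense.
\end{thm}

By Theorem \ref{th:values}, the bound on the number of generators cannot be omitted, even for metabelian groups.

To prove Theorem \ref{th:rational} we need the structure of groups with many non-vanishing elements. The conjecture of Isaacs, Navarro and Wolf \cite{INW}, recently proved by Yan and Zhang \cite{YZ} and by Rossi \cite{Rossi}, places the non-vanishing elements of a solvable group $G$ in its Fitting subgroup. That subgroup therefore has index at most $1/\pn(G)$. The next theorem, whose proof is independent of these results, gives an abelian subgroup instead of a nilpotent one. We write $b(G)$ for the largest degree of an irreducible character of $G$.

\begin{thm}\label{th:abelian}
Let $G$ be a finite group with $\pn(G)\ge\varepsilon>0$.
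\begin{enumerate}[$(i)$]
\item If $G$ is solvable of derived length $d\ge1$, then $b(G)\le\varepsilon^{-(6^{d-1}-1)/5}$.
\item Suppose that $G$ has a solvable normal subgroup $N$ of derived length at most $r$ such that $G/N$ has rank at most $r$. Then $G$ has an abelian normal subgroup whose index is bounded in terms of $r$ and $\varepsilon$.
\end{enumerate}
\end{thm}

Part $(ii)$ is in the spirit of P.~M.~Neumann's theorem \cite{Neumann} on groups with large commuting probability. It depends on the classification of finite simple groups, as does Theorem \ref{th:rational}.

Two questions remain open. We expect that the index in Theorem \ref{th:abelian}$(ii)$ can be bounded in terms of $\varepsilon$ alone for all finite groups, but we have not been able to prove this. We also do not know whether $\cS$ is dense in some interval.

After some preliminaries in Section \ref{sec:prelim}, we prove Theorem \ref{th:values} and Corollary \ref{cor:cantor} in Section \ref{sec:meta}, Theorem \ref{th:abelian} in Section \ref{sec:abelian}, and Theorem \ref{th:rational} in Section \ref{sec:rational}. We refer to \cite{Isaacs} for character theory and to \cite{DDMS} for $p$-adic analytic groups.

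\section{Preliminaries}\label{sec:prelim}

We begin with some known facts on non-vanishing elements.

\begin{lem}\label{lem:basic}
Let $G$ be a finite group and let $N\unlhd G$.
\begin{enumerate}[$(a)$]
\item If $x\in\nv(G)$, then $xN\in\nv(G/N)$. Hence $\pn(G)\le\pn(G/N)$.
\item If $x\in\nv(G)$, then $x$ fixes a member of every $G$-orbit on $\Irr(N)$.
\item An element $x\in N$ is vanishing in $G$ if and only if there is $\theta\in\Irr(N)$ such that the sum of the $G$-conjugates of $\theta$ vanishes at $x$.
\item If $x\in\nv(G)$, then $|x^G|\le b(G)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part $(a)$ follows by inflation, $(b)$ is \cite[Lemma 2.3]{INW}, and $(c)$ follows from Clifford's theorem. For $(d)$ we use an argument of Gallagher \cite{Gallagher}. The product of the numbers $|\chi(x)|^2$ over $\chi\in\Irr(G)$ is a positive rational integer, so their mean is at least $1$. Thus $|\Cent_G(x)|\ge|\Irr(G)|\ge|G|/b(G)^2$.
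\end{proof}

The next lemma, due to Isaacs and Passman, shows that bounding $b(G)$ is the same as finding an abelian normal subgroup of bounded index.

\begin{lem}[{\cite[Chapter 12]{Isaacs}}]\label{lem:IP}
A finite group $G$ has an abelian normal subgroup whose index is bounded in terms of $b(G)$. Conversely, $b(G)\le|G:A|$ for every abelian subgroup $A$ of $G$.
\end{lem}

We also need Mann's theorem on vanishing sums.

\begin{lem}[\cite{Mann}]\label{lem:Mann}
Let $\zeta_1,\dots,\zeta_n$ be roots of unity with sum zero, such that no non-empty proper subsum is zero. Then the order of each $\zeta_i/\zeta_j$ divides the product of the primes not exceeding $n$.
\end{lem}

In particular, a vanishing sum of roots of unity of $2$-power order splits into pairs $\{\zeta,-\zeta\}$. The following consequence is a variant of \cite[Lemma 2.3]{ZYD}.

\begin{lem}\label{lem:six}
For $i\in\Z/3\Z$, let $\epsilon_i$ be a root of unity of $2$-power order and let $\delta_i$ be a fourth root of unity. Assume that $\epsilon_0\epsilon_1\epsilon_2=\delta_0\delta_1\delta_2=1$, and put $\Sigma=\sum_i\epsilon_i(1+\delta_i)$. If $\Sigma=0$, then one of the following holds.
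\begin{enumerate}[$(a)$]
\item After a cyclic shift of the indices, $\epsilon_2=-\epsilon_1$ and $\delta_1=\delta_2$ has order $4$.
\item Every $\epsilon_i$ is a fourth root of unity, and some $\delta_i$ has order $4$.
\end{enumerate}
Conversely, $(a)$ implies that $\Sigma=0$.
\end{lem}

\begin{proof}
In case $(a)$ we have $\delta_0=-1$, and so $\Sigma=0$. Now assume that $\Sigma=0$, put $\eta_i=\epsilon_i\delta_i$, and split the six terms $\epsilon_i,\eta_i$ into opposite pairs. The number of pairs that join an $\epsilon_i$ to an $\eta_j$ is odd. It is not $3$, because $\prod\epsilon_i=\prod\eta_i$. So there is exactly one such pair. Hence, in some order, the $\epsilon_i$ are $\alpha,-\alpha,-\alpha^{-2}$ and the $\eta_i$ are $\beta,-\beta,-\beta^{-2}$, where $\beta^{-2}=-\alpha^{-2}$. Thus $\beta/\alpha$ has order $4$.

If $-\alpha^{-2}$ and $-\beta^{-2}$ carry the same index, then $(a)$ holds. Otherwise one of the $\delta_i$ is $\pm\alpha^{-3}$ and another is $\pm\beta/\alpha$. Then $\alpha^{12}=1$, so $\alpha^4=1$, and $(b)$ holds.
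\end{proof}

\section{Proportions of vanishing elements in some metabelian groups}\label{sec:meta}

Let $R=\Z[\omega]$, where $\omega$ is a primitive cube root of unity. Then $R/2R$ is the field with four elements, and its non-zero elements are represented by $1,\omega,\omega^2$. Fix $n\ge2$ and a finite $R$-module $W$ of $2$-power order. Let
\[A=Ru\oplus Rt\oplus Rv\oplus W,\qquad Ru\cong R/4R,\quad Rt\cong R/2R,\quad Rv\cong R/2^{n+1}R.\]
Define an $R$-endomorphism $\theta$ of $A$ by
\[\theta u=t+2^{n-1}v,\qquad\theta t=2^nv,\qquad\theta v=0,\qquad\theta W=0.\]
It is well defined, and it satisfies $4\theta=0$ and $\theta^2+2\theta=0$. Hence $z=1+\theta$ is an involution commuting with multiplication by $\omega$, and we can form the metabelian group
\[G(n,W)=A\rtimes(\langle\omega\rangle\times\langle z\rangle).\]

\begin{prop}\label{prop:formula}
We have
\[\pn(G(n,W))=\frac1{24}+\frac1{16}\sum_{j=0}^{n-2}\frac{4^{-j}}{|2^{n-j}W|}.\]
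\end{prop}

\begin{proof}
Write $G=G(n,W)$. A character $\lambda\in\Irr(A)$ that is non-trivial on $\theta A$ is not fixed by $z$. It is not fixed by $\omega$ either, since $\omega-1$ is invertible on $A$. So $\lambda^G$ is irreducible, and therefore $\nv(G)\subseteq A$.

Let $a=\alpha u+\beta t+\gamma v+w$, with $\alpha,\beta,\gamma\in R$ and $w\in W$, and put
\[y=\theta a=\alpha t+(2^{n-1}\alpha+2^n\beta)v.\]
Then $2y=2^n\alpha v$ and $4y=0$. For $\lambda\in\Irr(A)$ put $\epsilon_i=\lambda(\omega^ia)$ and $\delta_i=\lambda(\omega^iy)$. Since $1+\omega+\omega^2=0$, these numbers satisfy the hypotheses of Lemma \ref{lem:six}. By Lemma \ref{lem:basic}$(c)$, the element $a$ is vanishing if and only if $\Sigma=0$ for some $\lambda$.

If $\alpha\in2R$, then no $\delta_i$ has order $4$, and so $a$ is non-vanishing. This accounts for one quarter of the elements of $A$.

Assume from now on that $\alpha\notin2R$. Then $y$ has order $4$, and $a$ has order $2^{k+1}$ for some $k\ge1$. The group $Ra$ is a free $\Z/2^{k+1}\Z$-module on $\omega a,\omega^2a$, and $Ry$ is a free $\Z/4\Z$-module on $\omega y,\omega^2y$. A multiple of $a$ with zero $u$-component lies in $4Ra$, so it also has zero $t$-component. Thus $y\notin Ra$, and $Ra\cap Ry$ is either $0$ or $2Ry$. The second possibility occurs exactly when $2^ka\in Rv$, that is, when
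\begin{equation}\label{eq:deep}
k\ge2,\qquad \gamma v\text{ has order }2^{k+1},\qquad 2^kw=0.
\end{equation}

If $Ra\cap Ry=0$, we can choose $\lambda$ independently on $Ra$ and on $Ry$ so that Lemma \ref{lem:six}$(a)$ holds. Then $a$ is vanishing.

Suppose that \eqref{eq:deep} holds. Then $2y=\omega^l2^ka$ for a unique $l\in\Z/3\Z$. Two characters of $Ra$ and $Ry$ have a common extension to $A$ if and only if they agree on $2Ry$, that is,
\begin{equation}\label{eq:glue}
\delta_i^2=\epsilon_{i+l}^{2^k}\qquad\text{for all }i\in\Z/3\Z.
\end{equation}
We claim that $a$ is vanishing if and only if $l=0$. If $l=0$, take $\epsilon_1$ of order $2^{k+1}$, $\epsilon_2=-\epsilon_1$, and $\delta_1=\delta_2$ of order $4$. Then \eqref{eq:glue} holds and $\Sigma=0$.

Conversely, suppose that $\Sigma=0$ for some $\lambda$. Since $k\ge2$, case $(b)$ of Lemma \ref{lem:six} contradicts \eqref{eq:glue}. So case $(a)$ holds. A cyclic shift of the indices preserves \eqref{eq:glue}, so we may assume that $(\delta_0^2,\delta_1^2,\delta_2^2)=(1,-1,-1)$ and $\epsilon_1^{2^k}=\epsilon_2^{2^k}$. Now \eqref{eq:glue} forces $l=0$, and the claim is proved.

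Replacing $\gamma$ by $\omega\gamma$ preserves \eqref{eq:deep} and permutes the three values of $l$ cyclically. Hence exactly two thirds of the elements satisfying \eqref{eq:deep} are non-vanishing. For $2\le k\le n$, the proportion of elements of order $2^{k+1}$ in $Rv$ is $\frac34\,4^{k-n}$, and the proportion of elements of $W$ killed by $2^k$ is $1/|2^kW|$. Therefore
\[\frac{|\nv(G)|}{|A|}=\frac14+\frac34\cdot\frac23\sum_{k=2}^n\frac34\cdot\frac{4^{k-n}}{|2^kW|}.\]
We now divide by $|G:A|=6$ and put $j=n-k$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:values}}]
Put $d_0=1$ and $d_i=e_i-e_{i-1}$ for $1\le i\le s$, so that $d_0\le d_1\le\dots\le d_s$. Let $n=s+2$ and
\[W=\bigoplus_{i=1}^s\bigl(R/2^{n-i+1}R\bigr)^{d_i-d_{i-1}}.\]
For $0\le j\le s$ we have
\[\log_4|2^{n-j}W|=\sum_{i=1}^j(d_i-d_{i-1})(j-i+1)=\sum_{i=1}^j(d_i-1)=e_j-j.\]
By Proposition \ref{prop:formula}, the group $G(n,W)$ has the required property.
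\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:cantor}}]
Let $0=e_0<e_1<\cdots$ be an infinite sequence of integers with non-decreasing differences. By Theorem \ref{th:values}, the number
\[\frac{23}{24}-\frac1{16}\sum_{j=0}^\infty4^{-e_j}\]
is the limit of a strictly decreasing sequence in $\cS$. In particular, $\cS$ is not well-ordered. Different sequences give different limits, since the sum is an expansion in base $4$ with digits $0$ and $1$. The sequence $e_j=j$ gives $7/8$. For each $k$ there are $2^{\aleph_0}$ other sequences with $e_j=j$ for all $j\le k$, and their limits lie in $(7/8,\,7/8+4^{-k})$. Finally, an uncountable closed set of real numbers contains a Cantor set and contains transcendental numbers.
\end{proof}

\section{Abelian subgroups of groups with many non-vanishing elements}\label{sec:abelian}

The following inequality controls extensions with abelian kernel.

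\begin{prop}\label{prop:extension}
Let $V$ be an abelian normal subgroup of a finite group $G$. Then $b(G)\le b(G/V)^6/\pn(G)$.
\end{prop}

\begin{proof}
Put $c=b(G/V)^2$. Let $\chi\in\Irr(G)$, let $\lambda\in\Irr(V)$ lie under $\chi$, and let $I$ be the inertia group of $\lambda$. Write $\chi=\psi^G$, where $\psi\in\Irr(I)$ lies over $\lambda$ and is afforded by a representation $\rho$. Let $Y$ be the set of $y\in I$ such that $\psi(y)\ne0$ and the class of $yV$ in $G/V$ has at most $c$ elements. Since $\rho$ is scalar on $V$, the set $Y$ is a union of cosets of $V$.

Let $y\in Y$ and $D/V=\Cent_{I/V}(yV)$, so that $|I:D|\le c$. For $d\in D$ we have $\rho(y^d)=\lambda([y,d])\rho(y)$. Taking traces shows that $\rho(y^d)=\rho(y)$. So the sum of the matrices $\rho(y^h)$, with $h$ running over a right transversal of $D$ in $I$, commutes with $\rho(I)$. It is therefore the scalar $|I:D|\psi(y)/\psi(1)$. This scalar lies in $\rho(\Z I)$, so it is a non-zero algebraic integer.

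All generators of $\langle y\rangle$ lie in $Y$ and give the same subgroup $D$. The product of the corresponding scalars is a non-zero rational integer. By the inequality of arithmetic and geometric means, the mean of $|\psi|^2$ over these generators is at least $\psi(1)^2/c^2$. Since $[\psi,\psi]=1$, it follows that
\[|Y|\le c^2|I|/\psi(1)^2.\]

Now let $x\in\nv(G)$. By parts $(a)$ and $(d)$ of Lemma \ref{lem:basic}, the preimage $C$ in $G$ of $\Cent_{G/V}(xV)$ has index at most $c$. Since $\psi^G(x)\ne0$, there is $h\in G$ with $x^h\in Y$. Then $x^{gh}\in x^hV\subseteq Y$ for all $g\in C$. Counting the pairs $(x,h)\in\nv(G)\times G$ with $x^h\in Y$ gives $|\nv(G)|\,|G|/c\le|Y|\,|G|$. Hence
\[\pn(G)\le\frac{c^3}{|G:I|\,\psi(1)^2}\le\frac{c^3}{\chi(1)}.\qedhere\]
\end{proof}

By induction and Lemma \ref{lem:basic}$(a)$ we obtain the following.

\begin{cor}\label{cor:solv}
Let $N$ be a solvable normal subgroup of a finite group $G$, of derived length at most $d$. Then $b(G)\le b(G/N)^{6^d}\,\pn(G)^{-(6^d-1)/5}$.
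\end{cor}

Groups of bounded rank can have unbounded derived length, and we treat them by passing to a limit. Call an element of a profinite group $\Gamma$ non-vanishing if its image in every continuous finite quotient is non-vanishing. These elements form a closed set, whose Haar measure is the infimum of $\pn(\Gamma/K)$ over the open normal subgroups $K$.

\begin{prop}\label{prop:analytic}
Let $\Gamma$ be a compact $p$-adic analytic group whose non-vanishing elements have positive measure. Then $\Gamma$ has an open abelian subgroup.
\end{prop}

\begin{proof}
Let $\fg$ be the Lie algebra of $\Gamma$ over $\Q_p$. If $\fg$ is solvable, then $\Gamma$ has an open solvable normal subgroup. By Corollary \ref{cor:solv} and Lemma \ref{lem:IP}, there is $m$ such that every continuous finite quotient of $\Gamma$ has an abelian subgroup of index at most $m$. The intersection of the finitely many open subgroups of index at most $m$ is then abelian.

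Suppose that $\fg$ is not solvable. Replacing $\Gamma$ by the group that it induces on $\fg$ modulo the radical, we may assume that $\fg$ is semisimple and non-zero. Let $U$ be an open normal uniform subgroup with Lie lattice $L$, and put $U_n=U^{p^n}$. The logarithm identifies $U_n/U_{2n}$ with the $\Gamma$-module $p^nL/p^{2n}L$. Hence $\Irr(U_n/U_{2n})\cong L^*/p^nL^*$, where $L^*$ is the dual lattice.

Let $x$ be non-vanishing. By Lemma \ref{lem:basic}$(b)$, it fixes a point in every $\Gamma$-orbit on $L^*/p^nL^*$, for all $n$. By compactness it fixes a point in every $\Gamma$-orbit on $L^*$, and hence on $\fg^*$. Identify $\fg^*$ with $\fg$ by the Killing form, and write $\fg^x$ for the fixed space of $\Ad(x)$. We obtain
\begin{equation}\label{eq:cover}
\fg=\bigcup_{g\in\Gamma}\Ad(g)\,\fg^x .
\end{equation}

Choose a regular semisimple element $f\in\fg$. Its centralizer $\ft$ is a Cartan subalgebra, and it is the Lie algebra of the stabilizer $H$ of $f$ in $\Gamma$. Let $\phi(x)$ and $\phi_n(x)$ be the numbers of fixed points of $x\in\Gamma$ on $\Gamma/H$ and on $\Gamma/HU_n$. Then $\phi\le\liminf\phi_n$, and each $\phi_n$ has integral $1$. By Fatou's lemma, $\phi$ is finite almost everywhere. So we may choose a non-vanishing $x$ with $\phi(x)<\infty$.

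By \eqref{eq:cover} we may replace $x$ by a conjugate and assume that $x\in H$. The group $\Cent_\Gamma(x)$ permutes the fixed points of $x$ on $\Gamma/H$, so $\Cent_H(x)$ has finite index in it. Passing to Lie algebras gives $\fg^x\subseteq\ft$. Thus
\begin{equation}\label{eq:tori}
\fg=\bigcup_{g\in\Gamma}\Ad(g)\,\ft .
\end{equation}

In particular, $\fg$ has no non-zero nilpotent elements. The logarithm of a unipotent automorphism of $\fg$ is a nilpotent inner derivation, so every automorphism of $\fg$ is semisimple. By a theorem of Borel and Mostow \cite{BM}, a semisimple automorphism of a semisimple Lie algebra in characteristic zero fixes a regular semisimple element. By \eqref{eq:tori}, the centralizer of such an element is a $\Gamma$-conjugate of $\ft$. Therefore every element of $\Gamma$ normalizes a $\Gamma$-conjugate of $\ft$.

The normalizer of $\ft$ in $\Gamma$ is closed, and it is proper because $\ft$ is not an ideal. So it lies in a proper open subgroup, and the conjugates of this subgroup cover $\Gamma$. This is impossible, since a finite group is never the union of the conjugates of a proper subgroup.
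\end{proof}

\begin{lem}\label{lem:pgroup}
Let $G$ be a finite group of rank at most $r$ with a normal $p$-subgroup $P$ of index at most $m$. If $\pn(G)\ge\varepsilon>0$, then $b(G)$ is bounded in terms of $p$, $m$, $r$ and $\varepsilon$.
\end{lem}

\begin{proof}
Suppose that $(G_i,P_i)$ is a sequence of such pairs with $b(G_i)\to\infty$. Let $\Phi^j$ denote the $j$th term of the Frattini series, so that $|G_i:\Phi^j(P_i)|\le mp^{rj}$. By a diagonal argument we may assume that, for each $j$, the pairs $(G_i/\Phi^j(P_i),P_i/\Phi^j(P_i))$ with $i\ge j$ are all isomorphic. Their inverse limit is a profinite group $\Gamma$ of rank at most $r$, with an open normal pro-$p$ subgroup $\Pi$. Thus $\Gamma$ is $p$-adic analytic, and its non-vanishing elements have measure at least $\varepsilon$. By Proposition \ref{prop:analytic}, $\Phi^s(\Pi)$ is abelian for some $s$. Putting $T_i=\Phi^s(P_i)$, we get
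\begin{equation}\label{eq:small}
T_i'\le\Phi^j(P_i)\qquad\text{whenever }i\ge j\ge s.
\end{equation}

Since $|G_i:T_i|$ is bounded, Corollary \ref{cor:solv} bounds $b(G_i/T_i'')$. By Lemma \ref{lem:IP} there are subgroups $S_i\le T_i$ with $S_i'\le T_i''$ and $|P_i:S_i|\le p^k$, where $k\ge s$ is independent of $i$. Then $\Phi^k(P_i)\le S_i$, and so \eqref{eq:small} gives $T_i'\le\Phi(S_i)$ for $i>k$. For these $i$,
\[S_i'\le T_i''\le[\Phi(S_i),S_i]\le(S_i')^p\,[S_i',S_i].\]
As $S_i$ is a $p$-group, this forces $S_i'=1$. Hence $b(G_i)\le mp^k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:radical}
Let $G$ be a finite group of rank at most $r$ with $\pn(G)\ge\varepsilon>0$. Then the index of the solvable radical of $G$ is bounded in terms of $r$ and $\varepsilon$.
\end{lem}

\begin{proof}
We may assume that the solvable radical is trivial. The socle of $G$ is then a product of at most $r$ non-abelian simple groups, since each factor contains an involution. As $G$ acts faithfully on its socle, it suffices to bound the order of each factor $S$. Let $N$ be the minimal normal subgroup containing $S$. We may replace $G$ by $G/\Cent_G(N)$.

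Only finitely many alternating and sporadic groups have rank at most $r$, so we may assume that $S$ is of Lie type. Its Lie rank, and the degree of its field of definition over the prime field, are bounded in terms of $r$. Hence so are $|\Out(S)|$ and $m=|G:N|$.

Let $x\in\nv(G)$ and let $\ell$ be a prime divisor of $|N|$. By \cite[Corollary 2]{GO}, the group $S$ has an irreducible character of $\ell$-defect zero, and hence so does $N$. Let $\chi\in\Irr(G)$ lie over such a character of $N$. A defect group of the $\ell$-block of $\chi$ meets $N$ trivially, and it contains a conjugate of the $\ell$-part of $x$ because $\chi(x)\ne0$; see \cite[Chapters 5 and 9]{Navarro}. So $\ell$ does not divide $|\langle x\rangle\cap N|$. Therefore $\langle x\rangle\cap N=1$ and $x^m=1$.

Thus the law $x^m=1$ holds in $G$ with probability at least $\varepsilon$. Larsen and Shalev \cite{LS} proved that if a non-trivial word $w$ is satisfied in a finite group with probability at least $\varepsilon$, then the orders of the non-abelian composition factors are bounded in terms of $w$ and $\varepsilon$. This bounds $|S|$.
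\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:abelian}}]
Part $(i)$ is Corollary \ref{cor:solv} with $N=G'$.

For $(ii)$, say that a quantity is bounded if it is bounded in terms of $r$ and $\varepsilon$. By Lemma \ref{lem:IP} it is enough to bound $b(G)$, and by Corollary \ref{cor:solv} we may assume that $G$ itself has rank at most $r$. Let $K$ be the solvable radical of $G$ and let $F$ be its Fitting subgroup. By Lemma \ref{lem:radical}, $|G:K|$ is bounded. So, by Corollary \ref{cor:solv} again, it remains to bound the derived length of $K$.

The group $F$ is the intersection of the centralizers in $K$ of the chief factors of $K$, and these factors have dimension at most $r$. By Zassenhaus's theorem on solvable linear groups, $K/F$ has bounded derived length. In particular, $b(G/F)$ is bounded.

Let $P$ be a non-abelian Sylow $p$-subgroup of $F$, and let $\overline G=G/P''\mathbf O_{p'}(F)$. By Corollary \ref{cor:solv}, $b(\overline G)$ is bounded. Since $\overline G$ has the non-abelian normal $p$-subgroup $P/P''$, we have $p\le b(\overline G)$, so $p$ is bounded. The kernel of the action of $G/\Cent_G(P)$ on $P/\Phi(P)$ is a $p$-group of index at most $|\mathrm{GL}_r(p)|$. By Lemma \ref{lem:pgroup}, $b(G/\Cent_G(P))$ is bounded. Hence $P/\mathbf Z(P)$ has an abelian normal subgroup of bounded index, and $P$ has bounded derived length. It follows that $F$, and so $K$, has bounded derived length.
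\end{proof}

\section{Limit points for groups of bounded rank}\label{sec:rational}

By Theorem \ref{th:abelian}, we now have to consider groups with an abelian normal subgroup of bounded index. We first remove the large primes.

\begin{lem}\label{lem:primes}
Let $A$ be an abelian normal subgroup of a finite group $G$, with $|G:A|\le m$. Let $\pi$ be the set of primes not exceeding $m$, and let $B$ be the Hall $\pi'$-subgroup of $A$. Then $g\in\nv(G)$ if and only if $g\in\Cent_G(B)$ and $gB\in\nv(G/B)$.
\end{lem}

\begin{proof}
Let $g\in\nv(G)$. By Lemma \ref{lem:basic}$(b)$, the $\pi'$-group $\Irr(B)$ is the union of at most $m$ conjugates of the subgroup fixed by $g$. This subgroup has index at most $m$, hence index $1$, and so $g$ centralizes $B$. Also $gB\in\nv(G/B)$ by Lemma \ref{lem:basic}$(a)$.

For the converse, note that $\Cent_G(B)=C\times B$, where $C$ is a normal $\pi$-subgroup of $G$. Let $g=cb$ with $c\in C$ and $b\in B$, and suppose that $\chi(g)=0$ for some $\chi\in\Irr(G)$. Split the $\chi(1)\le m$ eigenvalues of $g$ into minimal vanishing sums. By Lemma \ref{lem:Mann}, the terms of each such sum have the same $\pi'$-part. Hence $\chi(c)=0$. If $\theta\in\Irr(C)$ lies under $\chi$, then the sum of the $G$-conjugates of $\theta$ vanishes at $c$. Since $CB/B\cong C$, Lemma \ref{lem:basic}$(c)$ shows that $gB=cB$ is vanishing in $G/B$.
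\end{proof}

We shall express $\pn(G)$ in terms of volumes of $p$-adic sets. Below, \emph{definable} means first-order definable in the valued field $\Q_p$, and $\mu$ is the normalized Haar measure on $\Z_p^k$.

\begin{lem}\label{lem:Denef}
Let $(D_y)_{y\in\Q_p^n}$ be a definable family of subsets of $\Z_p^k$. Then the closure of $\{\mu(D_y):y\in\Q_p^n\}$ consists of rational numbers.
\end{lem}

\begin{proof}
By Denef's theorem on $p$-adic integrals \cite[Section 1]{Denef}, there are definable functions $h_1,\dots,h_s\colon\Q_p^n\to\Z$ such that $\mu(D_y)$ is a fixed polynomial, with rational coefficients, in the numbers $h_j(y)$ and $p^{h_j(y)}$. The image of $(h_1,\dots,h_s)$ is a Presburger set \cite{Cluckers}. By \cite{GS} it is therefore a finite union of images of sets $\mathbb N^t$ under affine maps with integer coefficients. So it suffices to consider the values of a bounded function on $\mathbb N^t$ of the form
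\[E(n_1,\dots,n_t)=\sum_{\alpha,\beta}c_{\alpha,\beta}\prod_{i=1}^tn_i^{\alpha_i}p^{\beta_in_i},\]
where the sum is finite, $c_{\alpha,\beta}\in\Q$, $\alpha\in\mathbb N^t$ and $\beta\in\Z^t$.

A linear combination of the functions $n^\alpha p^{\beta n}$ of one variable is bounded only if each function that occurs has $\beta<0$ or $\alpha=\beta=0$. Apply this to $E$ in one variable at a time, and use the linear independence of these functions in the other variables. We find that if $c_{\alpha,\beta}\ne0$, then each factor $n_i^{\alpha_i}p^{\beta_in_i}$ is either identically $1$ or tends to $0$ as $n_i\to\infty$. Every sequence in $\mathbb N^t$ has a subsequence in which each coordinate is constant or tends to infinity. Along this subsequence $E$ has a rational limit.
\end{proof}

\begin{prop}\label{prop:coset}
Fix a finite group $Q$, an element $q\in Q$, an integer $r$ and a finite set $\pi$ of primes. Consider the finite $r$-generator groups $G$ with an epimorphism onto $Q$ whose kernel $A$ is an abelian $\pi$-group. Let $\nu_q(G)$ be the proportion of the elements in the coset of $A$ above $q$ that are non-vanishing in $G$. Then the closure of the set of numbers $\nu_q(G)$ consists of rational numbers.
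\end{prop}

\begin{proof}
Write each $G$ as a quotient of the free group $F$ of rank $r$. There are only finitely many epimorphisms from $F$ onto $Q$, so we may fix one, with kernel $K$. Put $\Gamma=F/K'$ and $M=K/K'\cong\Z^k$. Then $G=\Gamma/L$ and $A=M/L$, where $L=Y\Z^k$ for a non-singular integer matrix $Y$. Fix a transversal $(t_s)_{s\in Q}$ of $M$ in $\Gamma$. The elements above $q$ are the images in $G$ of the elements $g=t_qa$ with $a\in M$.

For $\lambda\in\Irr(A)$, let $\rho$ be the induced representation of $G$, written in the standard basis indexed by $Q$, and put
\[Z=\frac1{|A|}\sum_{h\in G}\rho(g^h).\]
The eigenvalues of $Z$ are the numbers $|Q|\chi(g)/\chi(1)$, with $\chi\in\Irr(G)$ lying over $\lambda$. So $g$ is vanishing if and only if $\det Z=0$ for some $\lambda$.

The group $A$ acts diagonally, through the conjugates $\lambda^s$. Hence $Z$ is obtained from $\sum_{x\in Q}\rho(g^{t_x})$ by replacing the $(s,s')$-entry by $0$ whenever $\lambda^s\ne\lambda^{s'}$. The non-zero entries of $\rho(g^{t_x})$ have the form $\lambda(t_sg^{t_x}t_{s'}^{-1})$, and here the argument is an affine function of $a\in M$. Thus there are affine maps $w_1,\dots,w_N\colon M\to M$, and an integer polynomial $\Delta_I$ for each $I\le Q$, all independent of $L$, such that
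\[\det Z=\Delta_I\bigl(\lambda(w_1(a)),\dots,\lambda(w_N(a))\bigr)\]
whenever $\lambda$ has stabilizer $I$ in $Q$.

View the right-hand side as a sum of boundedly many roots of unity. By Lemma \ref{lem:Mann}, it is zero if and only if its terms can be partitioned into blocks, with the ratios inside the blocks following one of finitely many patterns. So its vanishing is a Boolean combination of conditions
\begin{equation}\label{eq:atom}
\lambda(w(a))=\xi,
\end{equation}
where $w\colon M\to M$ is affine and $\xi$ is a root of unity. The condition that $\lambda$ has stabilizer $I$ is also such a combination, with constant maps $w$, since it can be tested on a basis of $M$. We conclude that $g$ is vanishing if and only if some $\lambda\in\Irr(M/L)$ satisfies a fixed Boolean combination of conditions \eqref{eq:atom}.

Now $M/L=\bigoplus_{p\in\pi}\Z_p^k/Y\Z_p^k$. A uniformly random element of $M/L$ is therefore given by independent Haar-random vectors $a_p\in\Z_p^k$. Identify $\Q_p/\Z_p$ with the group of roots of unity of $p$-power order. A character $\lambda$ is then given by row vectors $\lambda_p\in\Q_p^k$ with $\lambda_pY\in\Z_p^k$. If the order of $\xi$ is not a $\pi$-number, then \eqref{eq:atom} never holds. Otherwise \eqref{eq:atom} is the conjunction, over $p\in\pi$, of the definable conditions $\lambda_p\,w(a_p)\in\xi_p+\Z_p$, where $\xi_p\in\Q$ represents the $p$-part of $\xi$.

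Write the Boolean combination in disjunctive normal form in these conditions. In each conjunction, the vectors $\lambda_p$ for different primes can be chosen independently. Hence the set of tuples $(a_p)$ giving vanishing elements is a finite union of products $\prod_{p\in\pi}D_{p,Y}$. Here each $D_{p,Y}\subseteq\Z_p^k$ is the member with parameter $Y$ of a fixed definable family. By inclusion and exclusion, $\nu_q(G)$ is a fixed integer polynomial in finitely many numbers of the form $\mu(D_Y)$, each coming from a definable family over one of the fields $\Q_p$. Given a sequence of groups $G$, pass to a subsequence along which all these numbers converge. Their limits are rational by Lemma \ref{lem:Denef}, and the result follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rational}}]
Let $G_i\in\mathcal C_r$ with $\pn(G_i)\to c$. We must show that $c$ is rational, so we may assume that $c>0$. By Theorem \ref{th:abelian}$(ii)$, there is $m$ such that each $G_i$ has an abelian normal subgroup $A_i$ of index at most $m$. Let $B_i\le A_i$ be as in Lemma \ref{lem:primes}. After passing to a subsequence, we may identify all the groups $G_i/A_i$ with one group $Q$, in such a way that $\Cent_{G_i}(B_i)/A_i$ is a fixed subgroup $Q_0$. By Lemma \ref{lem:primes},
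\[\pn(G_i)=\frac1{|Q|}\sum_{q\in Q_0}\nu_q(G_i/B_i).\]
Passing to a further subsequence, we may assume that each summand converges. The limits are rational by Proposition \ref{prop:coset}, and hence so is $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Borel and G. D. Mostow, On semi-simple automorphisms of Lie algebras, Ann. of Math. (2) {\bf 61} (1955), 389--405.

\bibitem{Cluckers} R. Cluckers, Presburger sets and $p$-minimal fields, J. Symbolic Logic {\bf 68} (2003), 153--162.

\bibitem{Denef} J. Denef, Arithmetic and geometric applications of quantifier elimination for valued fields, in \emph{Model theory, algebra, and geometry}, Math. Sci. Res. Inst. Publ. {\bf 39}, Cambridge Univ. Press, 2000, 173--198.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge Univ. Press, 1999.

\bibitem{DPS} S. Dolfi, E. Pacifici and L. Sanus, On zeros of characters of finite groups, in \emph{Group theory and computation}, Springer, Singapore, 2018, 41--58.

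\bibitem{Eberhard} S. Eberhard, Commuting probabilities of finite groups, Bull. Lond. Math. Soc. {\bf 47} (2015), 796--808.

\bibitem{Gallagher} P. X. Gallagher, Group characters and commutators, Math. Z. {\bf 79} (1962), 122--126.

\bibitem{GS} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and languages, Pacific J. Math. {\bf 16} (1966), 285--296.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, Trans. Amer. Math. Soc. {\bf 348} (1996), 331--347.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, AMS Chelsea Publishing, Providence, RI, 2006.

\bibitem{INW} I. M. Isaacs, G. Navarro and T. R. Wolf, Finite group elements where no irreducible character vanishes, J. Algebra {\bf 222} (1999), 413--423.

\bibitem{LS} M. Larsen and A. Shalev, Words, Hausdorff dimension and randomly free groups, Math. Ann. {\bf 371} (2018), 1409--1427.

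\bibitem{Mann} H. B. Mann, On linear relations between roots of unity, Mathematika {\bf 12} (1965), 107--117.

\bibitem{Miller} A. R. Miller, Dense proportions of zeros in character values, C. R. Math. Acad. Sci. Paris {\bf 357} (2019), 771--772.

\bibitem{MT} A. Moret\'o and P. H. Tiep, Nonsolvable groups have a large proportion of vanishing elements, Israel J. Math. {\bf 254} (2023).

\bibitem{MTV} L. Morotti and H. P. Tong-Viet, Proportions of vanishing elements in finite groups, arXiv:2007.16081.

\bibitem{Navarro} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge Univ. Press, 1998.

\bibitem{Neumann} P. M. Neumann, Two combinatorial problems in group theory, Bull. London Math. Soc. {\bf 21} (1989), 456--458.

\bibitem{Rossi} D. Rossi, The Isaacs--Navarro--Wolf conjecture, arXiv:2608.24685.

\bibitem{YZ} Q. Yan and J. Zhang, A proof of the Isaacs--Navarro--Wolf conjecture, arXiv:2608.23495.

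\bibitem{YZD} D. Yang, Y. Zeng and S. Dolfi, Finite groups with a small proportion of vanishing elements, arXiv:2303.16391.

\bibitem{ZYD} Y. Zeng, D. Yang and S. Dolfi, On the proportion of vanishing elements in finite groups, arXiv:2201.00550.

\end{thebibliography}
\end{document}
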